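\documentclass[a4paper,leqno]{article}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\proofname}{\bf Proof}

\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Pro}{Proposition}

\theoremstyle{definition}
\newtheorem{Conv}{CONVENTION}
\newtheorem{Nots}{Notations}
\newtheorem{Rk}{Remark}

\numberwithin{equation}{section}

\title{\bf\large THE RIEMANNIAN $g$-NATURAL METRICS WHOSE HARMONIC SECTIONS ARE EXACTLY THE PARALLEL VECTOR FIELDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Nouhaud and Ishihara, a vector field on a compact Riemannian manifold $(M,g)$ is a harmonic map into $TM$ with the Sasaki metric precisely when it is parallel. Abbassi, Calvaruso and Perrone found two families of Riemannian $g$-natural metrics which share this property. In every dimension $n\geq 4$ we determine all such metrics: they are described by three explicit conditions on the six defining functions. For the energy restricted to vector fields, we obtain the same classification for all $n\geq 2$. The main step is the construction, for a prescribed $g$-natural metric, of harmonic maps of non-constant length on tori. For harmonic maps the classification is false when $n=2$, while for $n=3$ the necessity of one of the three conditions is left open.
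\end{abstract}

\section{Introduction}

Let $(M,g)$ be a compact Riemannian manifold of dimension $n$. Once a metric is chosen on the tangent bundle $TM$, each vector field $V$ has an energy as a map from $M$ to $TM$. For the Sasaki metric $g^s$, Nouhaud \cite{N} and Ishihara \cite{I} showed that $V$ is a harmonic map exactly when $\nabla V=0$. Nothing changes if the energy is only varied through vector fields \cite{G}.

The Sasaki metric belongs to the family of {\em Riemannian $g$-natural metrics} \cite{KSe}, \cite{AS}. A member $G$ of this family is given by six functions $\alpha_i(t)$, $\beta_i(t)$, $i=1,2,3$, of the squared length $t$ of a tangent vector, and the same six functions define a metric on the tangent bundle of every Riemannian manifold. Abbassi, Calvaruso and Perrone \cite{ACP} computed the tension field of $V:(M,g)\to(TM,G)$ and asked for which $G$ the theorem of Nouhaud and Ishihara survives.

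We call $G$ {\em rigid in dimension $n$} if, on every compact $n$-dimensional $(M,g)$, the vector fields which are harmonic maps into $(TM,G)$ are exactly the parallel ones. Replacing harmonic maps by critical points of the energy restricted to vector fields, we obtain the notion of an {\em $\X$-rigid} metric. Theorem 6 of \cite{ACP} provides two families of rigid metrics. Each depends on two constants and one function, and in both of them $\alpha_1$ and $\alpha_2$ are constant and $\beta_2=0$.

Further sufficient conditions are known when $\alpha_2=\beta_2=\beta_1+\beta_3=0$ and $\alpha_1+\alpha_3=1$. Oniciuc \cite{On} treated the Cheeger-Gromoll metric. Benyounes, Loubeau and Wood \cite{BLW} found regions of rigidity in a two-parameter family containing it. Benyounes, Loubeau and Todjihounde \cite[Section 3]{BLT} obtained rigidity under the assumptions $2\alpha_1'+t\beta_1'\geq0$, $t\alpha_1'+t^2\beta_1'\leq\alpha_1$ and $\alpha_1+t\alpha_1'\neq0$. In the opposite direction, examples of non-constant length were produced in \cite{ACP2}, \cite{BLW} and \cite{BLT} by fixing a vector field on a space form and adapting $G$ to it. To find necessary conditions for rigidity, one needs examples for a metric $G$ given in advance. We consider the following questions:

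\medskip
1) {\em Which Riemannian $g$-natural metrics are rigid in dimension $n$?}

\medskip
2) {\em Which of them are $\X$-rigid in dimension $n$?}

\medskip\noindent
We answer Question 1 for all $n\geq4$ (Theorem \ref{main}) and Question 2 for all $n\geq2$ (Theorem \ref{Xrigid}), with no assumption on $G$. In both cases, the necessary and sufficient condition is
\begin{equation}\label{cond}
\left\{
\begin{array}{l}
n(\alpha_1+\alpha_3)+t(\beta_1+\beta_3)={\rm constant},\\[2pt]
\alpha_1+t\alpha_1'>0,\\[2pt]
\beta_2=2\alpha_2'.
\end{array}
\right.
\end{equation}
So, rigid metrics depend on four functions, which are only subject to inequalities.

The expressions in the first two lines of (\ref{cond}) are familiar from the study of vector fields of constant length in \cite{ACP} and \cite{BLT}. The difficult point is the necessity of the third line. When the first two lines hold, a non-parallel harmonic section cannot have constant length, and it must solve both the horizontal and the vertical equations. We construct such sections on the torus $T^n$, $n\geq4$, by treating part of the metric $g$ as a control. For $n=3$ we prove that (\ref{cond}) is sufficient and that its first two lines are necessary, but we do not decide whether the third is. For $n=2$ we show that (\ref{cond}) is sufficient and not necessary.

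Section 2 fixes the notation. In Section 3 we write the harmonicity equations in terms of the length and the direction of $V$. In Section 4 we give conditions which force harmonic sections to be parallel, and we show that they are optimal when $\beta_2=2\alpha_2'$ and $n\geq3$. Question 2 is settled in Section 5. Section 6 contains the construction on tori, and Section 7 the answer to Question 1, together with some examples.

\section{Basic facts on $g$-natural metrics and harmonic sections}

Denote by $X^h$ and $X^v$ the horizontal and vertical lifts of a vector $X$, with respect to the Levi-Civita connection $\nabla$ of $g$. At a point $u\in TM$, a $g$-natural metric has the form \cite{AS}
\begin{equation}\label{G}
\left\{
\begin{array}{l}
G(X^h,Y^h)=(\alpha_1+\alpha_3)\,g(X,Y)+(\beta_1+\beta_3)\,g(X,u)g(Y,u),\\[2pt]
G(X^h,Y^v)=\alpha_2\,g(X,Y)+\beta_2\,g(X,u)g(Y,u),\\[2pt]
G(X^v,Y^v)=\alpha_1\,g(X,Y)+\beta_1\,g(X,u)g(Y,u),
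\end{array}
\right.
\end{equation}
where the smooth functions $\alpha_i,\beta_i:[0,\infty)\to\R$ are evaluated at $t=g(u,u)$. Put $\phi_i=\alpha_i+t\beta_i$. Then $G$ is Riemannian when
$$
\alpha_1>0,\qquad \phi_1>0,\qquad \alpha_1(\alpha_1+\alpha_3)>\alpha_2^2,\qquad \phi_1(\phi_1+\phi_3)>\phi_2^2 .
$$

\begin{Nots}
Given $G$ and $n$, we set
\begin{itemize}
\item $f(t)=n(\alpha_1+\alpha_3)(t)+t(\beta_1+\beta_3)(t)$,
\item $p(t)=t\alpha_1(t)$,
\item $\kappa(t)=2\alpha_2'(t)-\beta_2(t)$.
\end{itemize}
Thus (\ref{cond}) reads $f'=0$, $p'>0$, $\kappa=0$. We always have $p'(0)=\alpha_1(0)>0$.
\end{Nots}

\begin{Conv}
Manifolds are connected, without boundary and of dimension $n\geq2$, and $G$ is always Riemannian. A prime denotes $d/dt$, a dot denotes the derivative with respect to a coordinate $x$, and $\Delta=\dv\grad$.
\end{Conv}

The map $V:(M,g)\to(TM,G)$ has differential $V_*X=X^h+(\nabla_XV)^v$ and energy density $e=\frac12\tr_gV^*G$. It is a harmonic map when its tension field $\tau(V)$ vanishes. Following \cite{ACP}, we say that $V$ is {\em $\X$-harmonic} when it is critical for the energy under compactly supported variations through vector fields. Equivalently, $\tau(V)$ is $G$-orthogonal to the vertical distribution.

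The {\em stress-energy tensor} $S=e\,g-V^*G$ satisfies the identity of Baird and Eells \cite{BE}
$$
(\dv S)(X)=-G(\tau(V),V_*X).
$$
Along $V$, the tangent space of $TM$ is the direct sum of the image of $V_*$ and of the vertical subspace. Hence we have the following

\begin{Pro}\label{stress}
A vector field $V$ is a harmonic map into $(TM,G)$ if and only if it is $\X$-harmonic and $\dv S=0$.
\end{Pro}

\section{The equations for the length and the direction of $V$}

On the open set where $V\neq0$, we write $V=rU$ with $r=\|V\|$, so that $t=r^2$, and we put $\eta=g(U,\cdot)$. In place of $r$ we use the radial arc length of the fibres,
$$
s=\int_0^r\sqrt{\phi_1(\sigma^2)}\,d\sigma .
$$
Functions of $t>0$ will also be regarded as functions of $s$, and a subscript $s$ stands for the derivative $\frac{d}{ds}=\frac{2r}{\sqrt{\phi_1}}\frac{d}{dt}$. Let
$$
a=\alpha_1+\alpha_3-\frac{\alpha_2^2}{\alpha_1},\qquad b=t(\beta_1+\beta_3)+\frac{\alpha_2^2}{\alpha_1},\qquad c=\frac{\phi_2}{\sqrt{\phi_1}},\qquad \delta=\frac{\alpha_2}{r\alpha_1},
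$$
and define a $(1,1)$-tensor $N$ by
$$
NX=\nabla_XU+\delta\,(X-\eta(X)U).
$$
Inserting $\nabla_XV=X(r)U+r\nabla_XU$ in (\ref{G}) and completing the square, we find
\begin{equation}\label{pull}
V^*G=a\,g+b\,\eta\otimes\eta+c\,(ds\otimes\eta+\eta\otimes ds)+ds\otimes ds+p\,g(N\cdot,N\cdot).
\end{equation}
The trace of (\ref{pull}) is
\begin{equation}\label{dens}
2e=f+2c\,U(s)+2p\delta\dv U+\|\grad s\|^2+p\|\nabla U\|^2 .
\end{equation}
Since $p\delta=r\alpha_2$, the function $h=2\big((p\delta)_s-c\big)$ is given by
\begin{equation}\label{h}
h=\frac{2t\,\kappa}{\sqrt{\phi_1}} .
\end{equation}

We can vary $s$ and $U$ independently. If $s$ is varied by a compactly supported function $\zeta$, then (\ref{dens}) and an integration by parts show that the first variation of $\int2e\,dv_g$ is
$$
\int\zeta\left(f_s+h\dv U-2\Delta s+p_s\|\nabla U\|^2\right)dv_g .
$$
If $U$ is varied by a compactly supported vector field $Y\perp U$, the first variation is
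\begin{align*}
&2\int\big(c\,Y(s)+p\delta\dv Y+p\,g(\nabla U,\nabla Y)\big)\,dv_g\\
&\qquad=-\int g\big(h\grad s+2\tr\nabla(p\nabla U),Y\big)\,dv_g .
\end{align*}
This gives the following polar form of the critical point condition studied in \cite[Section 6]{ACP}.

\begin{Pro}\label{polar}
A nowhere vanishing vector field $V=rU$ is $\X$-harmonic if and only if
\begin{gather}
2\Delta s=p_s\|\nabla U\|^2+h\dv U+f_s, \label{rad}\\
2\tr\nabla(p\nabla U)+h\grad s\quad\text{is collinear to } U. \label{ang}
\end{gather}
\end{Pro}

\begin{Rk}\label{par}
If $V$ is parallel, then so is $S$. By Propositions \ref{stress} and \ref{polar}, a parallel vector field with $\|V\|^2=\rho>0$ is a harmonic map if and only if it is $\X$-harmonic, and this happens exactly when $f'(\rho)=0$. This is contained in \cite[Theorem 9]{ACP}. The zero vector field is always a harmonic map, because the first variation of the energy in the direction of a vector field $Y$ is $\alpha_2(0)\int\dv Y\,dv_g=0$.
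\end{Rk}

\section{Riemannian $g$-natural metrics whose harmonic sections are parallel}

Equation (\ref{rad}) can be written as
\begin{equation}\label{Q}
\Delta s=\frac{r}{\sqrt{\phi_1}}\,Q,\qquad Q=p'\|\nabla U\|^2+r\kappa\dv U+f' .
\end{equation}
It contains no term in $\grad s$. For this reason no separate condition on $\beta_1$ is needed in the next result, whose proof follows the classical use of convex functions for harmonic maps \cite{Go}.

\begin{Th}\label{liou}
Suppose that
\begin{equation}\label{suff}
p'\geq0,\qquad f'\geq0,\qquad (n-1)\,t\,\kappa^2\leq4p'f'\qquad\text{for all } t>0 .
\end{equation}
Then every $\X$-harmonic vector field $V$ on a compact $n$-dimensional $(M,g)$ has constant length. Moreover, $V$ is parallel unless $\rho=\|V\|^2$ satisfies $p'(\rho)=f'(\rho)=0$.
\end{Th}

\begin{proof}
Since $U$ is a unit vector field, $(\dv U)^2\leq(n-1)\|\nabla U\|^2$. So (\ref{suff}) gives
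$$
Q\geq\big(\sqrt{p'}\,\|\nabla U\|-\sqrt{f'}\big)^2\geq0 .
$$
The vector field $W=\frac12\sqrt{\phi_1}\grad t$ is smooth on the whole of $M$. Where $V\neq0$, it equals $r\grad s$, and by (\ref{Q})
$$
\dv W=\sqrt{\phi_1}\,\|\grad r\|^2+\frac{t}{\sqrt{\phi_1}}\,Q\geq0 .
$$
In the interior of the zero set of $V$, we have $\dv W=0$. By continuity $\dv W\geq0$ on $M$, and the divergence theorem yields $\dv W=0$. Hence $\grad t=0$ where $V\neq0$. The same holds at the zeros of $V$, which are minima of $t$. Thus $t$ is a constant $\rho$.

If $\rho=0$, we are done. Otherwise $Q=0$, and integrating over $M$ we get
$$
p'(\rho)\int_M\|\nabla U\|^2dv_g+f'(\rho)\,{\rm vol}(M)=0 .
$$
Therefore $f'(\rho)=0$, and either $p'(\rho)=0$ or $\nabla U=0$.
\end{proof}

To obtain necessary conditions we use Hopf vector fields, as in \cite{ACP} and \cite{BLW}. Let $n\geq3$ and $M=S^3\times T^{n-3}$, where the sphere carries a metric $g_1$ of constant curvature $k>0$ and the torus is flat. A unit Hopf vector field $U$ of $S^3$ is Killing and satisfies
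$$
\nabla_UU=0,\qquad g(\nabla_\cdot U,\nabla_\cdot U)=k\,(g_1-\eta\otimes\eta),\qquad \tr\nabla^2U=-2kU .
$$
Take $V=\sqrt\rho\,U$ with $\rho>0$. Then (\ref{ang}) holds. By (\ref{pull}), $S$ is a combination with constant coefficients of $g$, $g_1$ and $\eta\otimes\eta$, which are all divergence free. So, for an arbitrary $G$, the non-parallel vector field $V$ is a harmonic map if and only if
\begin{equation}\label{hopf}
2k\,p'(\rho)+f'(\rho)=0 .
\end{equation}

Assume that (\ref{hopf}) has no solution with $k,\rho>0$. Then, at each $t>0$, the numbers $p'$ and $f'$ do not have opposite signs and are not both zero. Hence $p'+f'$ never vanishes on $(0,\infty)$. It is positive for small $t$, because $p'(0)>0$, and so it is positive everywhere. Together with Theorem \ref{liou}, this proves the following

\begin{Th}\label{sharp}
Let $n\geq3$. Suppose that, on every compact $n$-dimensional $(M,g)$, each vector field which is a harmonic map into $(TM,G)$ is parallel. Then
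$$
p'\geq0,\qquad f'\geq0,\qquad p'+f'>0\qquad\text{for all } t>0 .
$$
The converse holds if $\beta_2=2\alpha_2'$, and in particular if the horizontal and vertical distributions are $G$-orthogonal.
\end{Th}

\section{Rigidity for the energy restricted to vector fields}

We now turn to the role of $\kappa$. Suppose that $f$ is constant, that $p'>0$ on $[0,\rho)$ for some $\rho\in(0,\infty]$, and that $\kappa$ does not vanish identically on $[0,\rho)$. By (\ref{h}), $h^2$ tends to $0$ with $s$, so its derivative is positive somewhere in the corresponding range of $s$. Hence there is an open interval $J$ of positive values of $s$ such that
\begin{equation}\label{J}
f_s=0,\qquad p_s>0,\qquad h\,h_s>0\qquad\text{on } J .
\end{equation}

\begin{Pro}\label{Xex}
If {\rm(\ref{J})} holds, then $T^n$ carries a Riemannian metric with an $\X$-harmonic vector field of non-constant length.
\end{Pro}

\begin{proof}
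Let $g$ be the product of $dx^2+e^{2w(x)}dy^2$ with a flat $T^{n-2}$, and take $U=\partial_x$ and $s=s(x)$. Put $\lambda=\dot w$. Then $\tr\nabla(p\nabla U)=-p\lambda^2U$, so that (\ref{ang}) holds, while (\ref{rad}) becomes
$$
2(\ddot s+\lambda\dot s)=p_s\lambda^2+h\lambda .
$$
We need a periodic solution in which $\lambda$ has mean value zero. Fix $s_0\in J$ and put $s=s_0+\varepsilon\cos\sigma$, where $\sigma=\omega x$. The equation is now
$$
p_s(s)\lambda^2+\big(h(s)+2\varepsilon\omega\sin\sigma\big)\lambda+2\varepsilon\omega^2\cos\sigma=0 .
$$
For $\varepsilon=0$ it has the simple root $\lambda=0$. So, for $\omega$ in a compact interval and $\varepsilon$ small, it has a unique small root, which is smooth in $(\sigma,\omega,\varepsilon)$ and $2\pi$-periodic in $\sigma$. Write this root as $\varepsilon\lambda_1+\varepsilon^2\lambda_2+O(\varepsilon^3)$. With all coefficients evaluated at $s_0$, we get
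$$
h\lambda_1=-2\omega^2\cos\sigma,\qquad h\lambda_2=-p_s\lambda_1^2-(h_s\cos\sigma+2\omega\sin\sigma)\lambda_1 .
$$
The mean value of $\lambda$ is therefore
$$
\frac{\varepsilon^2\omega^2}{h^3}\left(h\,h_s-2p_s\omega^2\right)+O(\varepsilon^3).
$$
By (\ref{J}), the leading term changes sign at a positive value of $\omega$. Hence, for small $\varepsilon>0$, the mean value vanishes for some $\omega>0$. Then $s$ and $w$ have period $2\pi/\omega$, and $g$ and $V$ descend to $T^n$.
\end{proof}

\begin{Th}\label{Xrigid}
Let $n\geq2$. A Riemannian $g$-natural metric is $\X$-rigid in dimension $n$ if and only if it satisfies {\rm(\ref{cond})}. In this case it is also rigid in dimension $n$.
\end{Th}

\begin{proof}
If (\ref{cond}) holds, then $\X$-harmonic vector fields are parallel by Theorem \ref{liou}, and parallel vector fields are harmonic maps by Remark \ref{par}. So $G$ is both $\X$-rigid and rigid.

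Conversely, let $G$ be $\X$-rigid. A flat torus has parallel vector fields of every length, so $f'=0$ by Remark \ref{par}. Let $\rho$ be the first zero of $p'$, with $\rho=\infty$ if there is none. By Proposition \ref{Xex} and the discussion preceding it, $\kappa=0$ on $[0,\rho)$. If $\rho$ were finite, we would have $f'(\rho)=p'(\rho)=\kappa(\rho)=0$. Then the non-parallel vector field $\sqrt\rho\,(\cos x\,\partial_x+\sin x\,\partial_y)$ on a flat torus would satisfy (\ref{rad}) and (\ref{ang}). Hence $\rho=\infty$, and (\ref{cond}) holds.
\end{proof}

\section{Harmonic maps of non-constant length on tori}\label{tori}

The construction of Proposition \ref{Xex} takes no account of the equation $\dv S=0$. This section is devoted to the proof of the following

\begin{Th}\label{exist}
Let $n\geq4$ and suppose that $G$ satisfies {\rm(\ref{J})} on some interval $J$. Then there are a smooth Riemannian metric $g$ on $T^n$ and a smooth nowhere vanishing vector field $V$ of non-constant length, such that $V:(T^n,g)\to(TT^n,G)$ is a harmonic map. The function $s$ associated to $V$ takes its values in $J$.
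\end{Th}

We first reduce harmonicity to an underdetermined system of ordinary differential equations. We then find a closed, piecewise smooth trajectory of this system, and finally we turn it into a smooth solution on a torus.

\bigskip\noindent
{\bf a) The metric and the vector field}

\medskip\noindent
Consider $\R^2\times T^2\times T^{n-4}$, with coordinates $(x,y)$ on the plane and $(z_1,z_2)$ on $T^2$, and the metric
\begin{gather*}
g=dx^2+\varepsilon^2e^{2w_1}dy^2+e^{2w_2}\gamma+g_0,\\
\gamma=e^{R}(\cos\varphi\,dz_1+\sin\varphi\,dz_2)^2+e^{-R}(-\sin\varphi\,dz_1+\cos\varphi\,dz_2)^2,\qquad \varphi=y+\psi .
\end{gather*}
Here $g_0$ is a flat metric on $T^{n-4}$, $\varepsilon>0$ is a constant, and $w_1$, $w_2$, $\psi$ and $R>0$ are functions of $x$. Put $e_1=\partial_x$ and $e_2=\varepsilon^{-1}e^{-w_1}\partial_y$. We define $V=rU$ by means of two more functions $s(x)\in J$ and $\theta(x)\in(0,\pi/2)$, where
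$$
U=\cos\theta\,e_1+\sin\theta\,e_2,\qquad U^\perp=-\sin\theta\,e_1+\cos\theta\,e_2 .
$$

The $(x,y)$-planes are totally geodesic and $\det\gamma=1$. Writing $H=\dot w_1+2\dot w_2$, we have
$$
\nabla_{e_1}U=\dot\theta\,U^\perp,\quad \nabla_{e_2}U=\dot w_1U^\perp,\quad \nabla_{e_1}e_2=0,\quad \nabla_{e_2}e_2=-\dot w_1e_1,
$$
as well as $\dv e_1=H$ and $\dv e_2=0$. If $X$ is a vector field on the plane and $Y$ is tangent to $T^2$, then $\nabla_YX=X(w_2)Y+B_XY$, where $B_X=\frac12\gamma^{-1}X(\gamma)$. In the orthonormal frame of $T^2$ given by the principal axes of $\gamma$,
$$
B_X=\begin{pmatrix}\frac12X(R)&X(\varphi)\sinh R\\[2pt] X(\varphi)\sinh R&-\frac12X(R)\end{pmatrix}.
$$
As we shall see, $\gamma$ enters the equations only through the two functions of $x$
$$
m=\tr B_U^2,\qquad \nu=\tr(B_UB_{e_2}).
$$
These can be prescribed, in the following sense. Suppose that functions $m>0$, $\nu$, $R>0$ and $\chi$ of $x$ satisfy
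\begin{equation}\label{real}
\dot R=\frac{\sqrt{2m}\,\cos\chi}{\cos\theta},\qquad \varepsilon e^{w_1}\nu=\sqrt{2m}\,\sinh R\,\sin\chi ,
\end{equation}
and define $\psi$, up to a constant, by
\begin{equation}\label{psi}
\big(\dot\psi\cos\theta+\varepsilon^{-1}e^{-w_1}\sin\theta\big)\sinh R=\sqrt{m/2}\,\sin\chi .
\end{equation}
Then $B_U=\sqrt{m/2}\left(\begin{smallmatrix}\cos\chi&\sin\chi\\ \sin\chi&-\cos\chi\end{smallmatrix}\right)$, and so $\tr B_U^2$ and $\tr(B_UB_{e_2})$ are the given $m$ and $\nu$.

\bigskip\noindent
{\bf b) The harmonicity equations}

\medskip\noindent
We introduce new variables $u$ and $v=(v_1,v_2,v_3)$ by
\begin{equation}\label{e1}
\dot s=u,\qquad \dot\theta=v_1+\delta\sin\theta,\qquad \dot w_1=v_2-\delta\cos\theta,\qquad \dot w_2=\frac{v_3-\delta}{\cos\theta}.
\end{equation}
From now on $\dot\theta$, $\dot w_1$, $\dot w_2$ and $H$ are regarded as affine functions of $v$. We have $Ne_1=v_1U^\perp$ and $Ne_2=v_2U^\perp$, while $N=v_3I+B_U$ along $T^2$ and $N=\delta I$ along $T^{n-4}$. Note that $\tr B_U=0$ and $B_U^2=\frac m2I$.

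Put $E=-S(e_1,e_2)$ and $F=S(e_1,U)$. From (\ref{pull}) we obtain
\begin{align*}
e&=\bar e+\tfrac12\,p\,(v_1^2+v_2^2+2v_3^2+m),\\
E&=(b\cos\theta+cu)\sin\theta+p\,v_1v_2,\\
F&=\bar F+\tfrac12\,p\cos\theta\,\big(m+2v_3^2+v_2^2-v_1^2-2v_1v_2\tan\theta\big),
\end{align*}
where $\bar e$ and $\bar F$ are smooth functions of $(s,u,\theta)$ only. We shall use $F$ as an unknown in place of $m$, so that
\begin{equation}\label{m}
m=\frac{2(F-\bar F)}{p\cos\theta}+\frac{v_1^2}{\cos^2\theta}-(v_2-v_1\tan\theta)^2-2v_3^2 .
\end{equation}

The point reflections of $T^2\times T^{n-4}$ preserve $g$ and $V$. Therefore $\tr\nabla(p\nabla U)$ and $\dv S$ have no components along these tori. By Propositions \ref{stress} and \ref{polar}, harmonicity then amounts to four scalar equations, which we compute in turn.

\medskip
(i) Equation (\ref{rad}) is
\begin{equation}\label{e2}
2(\dot u+Hu)=p_s\big(\dot\theta^2+\dot w_1^2+2\dot w_2^2\cos^2\theta+m\big)+h\,(H\cos\theta-\dot\theta\sin\theta).
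\end{equation}

(ii) For (\ref{ang}), we use
$$
g\big(\tr\nabla(p\nabla U),U^\perp\big)=\frac{d}{dx}(p\dot\theta)+Hp\dot\theta-p\,g(\nabla U,\nabla U^\perp).
$$
Only the directions tangent to $T^2$ contribute to the last term. Since $U^\perp\cos\theta=e_2-U\sin\theta$, we get
$$
g(\nabla U,\nabla U^\perp)\cos\theta=\nu-(2\dot w_2^2\cos^2\theta+m)\sin\theta .
$$
Moreover, $U^\perp(s)=-u\sin\theta$. Hence (\ref{ang}) is equivalent to
$$
\nu=(2\dot w_2^2\cos^2\theta+m)\sin\theta+\frac{\cos\theta}{p}\Big(\frac{d}{dx}(p\dot\theta)+Hp\dot\theta-\frac12\,hu\sin\theta\Big).
$$
By (\ref{e1}), this equation has the form
\begin{equation}\label{e3}
\nu=\dot v_1\cos\theta+m\sin\theta+\bar\nu(s,u,\theta,v),
\end{equation}
for a smooth function $\bar\nu$.

\medskip
(iii) For any vector field $X$, we have $(\dv S)(X)=\dv(SX)-g(S,\nabla X)$. So $(\dv S)(U)=0$ means $\dot F=-HF+g(S,\nabla U)$, where
$$
g(S,\nabla U)=e\tr N-g(V^*G,N)-\delta\,\big(\tr S-S(U,U)\big).
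$$
Let $j=v_2\cos\theta-v_1\sin\theta$. Then $\tr N=j+2v_3+(n-4)\delta$ and
$$
\tr(N^{\top}N^2)=(v_1^2+v_2^2)\,j+2v_3^3+3v_3m+(n-4)\delta^3 .
$$
Using (\ref{pull}) and (\ref{m}), we arrive at
\begin{equation}\label{e4}
\begin{split}
\dot F=p\Big[\tfrac12\big(v_1^2+v_2^2+2v_3^2+m\big)(j+2v_3)&-(v_1^2+v_2^2)\,j\\
&-2v_3^3-3v_3m\Big]+P,
\end{split}
\end{equation}
where $P$ is a polynomial of degree at most two in $v$, whose coefficients are smooth functions of $(s,u,\theta,F)$.

\medskip
(iv) The trace-free part of the restriction of $V^*G$ to $T^2$ is $2pv_3B_U$. Hence $g(S,\nabla e_2)=\dot w_1E-2pv_3\nu$, and $(\dv S)(e_2)=0$ means
$$
\dot E+(H+\dot w_1)E=2pv_3\nu .
$$
We eliminate $\dot u$ and $\nu$ by (\ref{e2}) and (\ref{e3}), keeping track of the terms which contain $m$ or $\dot v$. The result is
\begin{equation}\label{e5}
(v_2-2v_3\cos\theta)\,\dot v_1+v_1\dot v_2=\Big(2v_3-\frac{c\,p_s}{2p}\Big)m\sin\theta+\Theta(s,u,\theta,v),
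\end{equation}
for a smooth function $\Theta$.

\medskip
Put $\xi=(s,u,\theta,w_1,w_2)\in\Xi=J\times\R\times(0,\pi/2)\times\R^2$. In view of (\ref{m}), equations (\ref{e1}), (\ref{e2}) and (\ref{e4}) can be written together as
\begin{equation}\label{slow}
(\dot\xi,\dot F)=A(\xi,F,v),
\end{equation}
where $A$ is smooth, and polynomial in $v$. Its $\xi$-components have degree at most two in $v$. We have reached the following

\begin{Pro}\label{reduce}
Suppose that, for some $\varepsilon>0$, there are smooth functions $\xi,F,v,R,\chi$ of $x$ with a common period $L$, which satisfy $m>0$, $R>0$, {\rm(\ref{slow})}, {\rm(\ref{e5})} and {\rm(\ref{real})}, where $m$ and $\nu$ are defined by {\rm(\ref{m})} and {\rm(\ref{e3})}. Then the conclusion of Theorem {\rm\ref{exist}} holds.
\end{Pro}

\begin{proof}
Define $\psi$ by (\ref{psi}). By (i)-(iv), $V$ is a harmonic map. As $\dot\psi$ is periodic, $\psi(x+L)-\psi(x)$ is a constant $\psi_0$. So $g$ and $V$ are invariant under the lattice of the $(x,y)$-plane generated by $(L,-\psi_0)$ and $(0,2\pi)$, and they descend to $T^n$. If $s$ were constant, integration of (\ref{rad}) would give $\nabla U=0$, whereas $\|\nabla U\|^2\geq m>0$.
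\end{proof}

\medskip\noindent
{\bf c) A controllability property}

\medskip\noindent
We leave (\ref{real}) aside for the moment and study (\ref{slow}), (\ref{e5}) on the open subset
$$
\Omega=\big\{(\xi,F,v):\ m>0,\ (v_1,\,v_2-2v_3\cos\theta)\neq(0,0)\big\}
$$
of $\R^9$. Let $\Omega^\pm=\Omega\cap\{\pm v_1>0\}$. A smooth vector field on $\Omega$ is called {\em admissible} if its integral curves satisfy (\ref{slow}) and (\ref{e5}). Such fields exist, because the coefficients on the left of (\ref{e5}) do not vanish simultaneously. They form an affine space over the sections of the rank two distribution $\mathcal D$ spanned by
$$
\partial_{v_3}\qquad\text{and}\qquad X_1=v_1\partial_{v_1}-(v_2-2v_3\cos\theta)\,\partial_{v_2}.
$$
Observe that
\begin{equation}\label{br}
[\partial_{v_3},X_1]=2\cos\theta\,\partial_{v_2}.
\end{equation}
A point is {\em reachable} from $q$ if one can get to it from $q$ by following finitely many admissible fields for positive times.

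We shall use two classical results. Let $C$ be a relatively closed subset of an open set of a Euclidean space. A vector $\zeta\neq0$ is an {\em exterior normal} to $C$ at $q\in C$ if, for some $\sigma>0$, the open ball of centre $q+\sigma\zeta$ and radius $\sigma|\zeta|$ misses $C$.
\begin{itemize}
\item {\em Bony's theorem} \cite{Bo}, \cite{Re}: $C$ is invariant under the forward flow of a smooth vector field $Z$ if and only if $\langle Z(q),\zeta\rangle\leq0$ for every exterior normal $\zeta$ at every $q\in C$.
\item {\em The Chow-Rashevskii theorem} \cite[Chapter 5]{AgS}: if a family of vector fields on a connected manifold, together with its iterated brackets, spans every tangent space, then any two points can be joined by following these fields for positive and negative times.
\end{itemize}
The next proof uses the technique of enlarging a control system, in the spirit of Jurdjevic and Kupka \cite{JK}.

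\begin{Pro}\label{dense}
There is a non-empty open set $O\subset\Omega^+\cap\{u\neq0\}$ such that, for each $q\in O$, the closure of the set of points reachable from $q$ contains $O$.
\end{Pro}

\begin{proof}
Let $q\in\Omega^+$ and let $C$ be the closure in $\Omega$ of the set of points reachable from $q$. It contains $q$ and is forward invariant under all admissible fields.

\medskip
{\em Step 1: $v$ can be changed freely inside $\Omega^\pm$.} If $Z$ is admissible and $X$ is a section of $\mathcal D$, then $Z+\lambda X$ is admissible for all $\lambda\in\R$. By Bony's theorem, $X$ is orthogonal to all exterior normals to $C$, and so $C$ is invariant under $X$ and $-X$.

Fix $(\xi,F)$. By (\ref{m}), the set $\{v:\pm v_1>0,\ m>0\}$ is non-empty and connected: $v_1$ ranges over a half-line, and for each such $v_1$ the pair $(v_2,v_3)$ ranges over the interior of an ellipse centred at $(v_1\tan\theta,0)$. On this set, $\partial_{v_3}$, $X_1$ and (\ref{br}) are linearly independent. By the Chow-Rashevskii theorem, the set is either contained in $C$ or disjoint from it. Thus
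$$
C\cap\Omega^\pm=\{(\xi,F,v)\in\Omega^\pm:\ (\xi,F)\in C^\pm\}
$$
for some sets $C^\pm\subset\Xi\times\R$. These are closed, since their complements are projections of open sets. If $\zeta$ is an exterior normal to $C^\pm$ at $(\xi,F)$, then $(\zeta,0)$ is an exterior normal to $C$ at each point of $\Omega^\pm$ above $(\xi,F)$. Hence
\begin{equation}\label{normal}
\langle A(\xi,F,v),\zeta\rangle\leq0\qquad\text{whenever }(\xi,F,v)\in\Omega^\pm .
\end{equation}

{\em Step 2: $F$ can be changed freely.} Take $v=(\pm3\lambda,0,\sigma\lambda)$, with $\sigma\in\{1,-1\}$ and $\lambda\to+\infty$. Then $m=7\lambda^2+O(1)$, so the point lies in $\Omega^\pm$ for large $\lambda$. Up to $O(\lambda^2)$, the square bracket in (\ref{e4}) equals
$$
9\lambda^2(j+2\sigma\lambda)-9\lambda^2j-2\sigma\lambda^3-21\sigma\lambda^3=-5\sigma\lambda^3 .
$$
Therefore $\lambda^{-3}A\to-5\sigma p\,\partial_F$. Using both signs $\sigma$ in (\ref{normal}), we get $\langle\partial_F,\zeta\rangle=0$. By Bony's theorem, $C^\pm=C_0^\pm\times\R$ for closed sets $C_0^\pm\subset\Xi$.

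\medskip
{\em Step 3: $C_0^+=C_0^-$.} Let $\xi\in C_0^\pm$. Choose $v_3$ with $2v_3>c\,p_s/(2p)$, and put $v_1=0$ and $v_2=2v_3\cos\theta\mp1$. Since $\sin\theta>0$ and $\Theta$ does not depend on $F$, we can take $F$ so large that $m$ and the right-hand side of (\ref{e5}) are positive. The point $(\xi,F,v)$ lies in $\Omega$ and is a limit of points of $\Omega^\pm$ with the same $\xi$. So it belongs to $C$. By (\ref{e5}), every admissible field has $\mp\dot v_1>0$ there, and its integral curve enters $\Omega^\mp$ at once. As $C_0^\mp$ is closed, $\xi\in C_0^\mp$. We now write $C_0=C_0^+=C_0^-$.

\medskip
{\em Step 4: subsolutions stay in $C_0$.} We call a smooth curve $\xi=(s,\dot s,\theta,w_1,w_2)$ in $\Xi$ a {\em subsolution} if
\begin{equation}\label{sub}
2(\ddot s+H\dot s)>p_s\big(\dot\theta^2+\dot w_1^2+2\dot w_2^2\cos^2\theta\big)+h\,(H\cos\theta-\dot\theta\sin\theta).
\end{equation}
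Write (\ref{e1}) and (\ref{e2}) as $\dot\xi=A_0(\xi,v,m)$. Since $p_s>0$, a subsolution satisfies $\dot\xi=A_0(\xi,v(x),m(x))$ for suitable smooth functions $v(x)$ and $m(x)>0$.

On the other hand, $m$ takes all positive values as $F$ varies in (\ref{m}). So (\ref{normal}) and Step 3 give $\langle A_0(\xi,v,m),\zeta\rangle\leq0$ for every exterior normal $\zeta$ to $C_0$ at $\xi$, every $m>0$ and every $v$ with $v_1\neq0$. By continuity this also holds for $v_1=0$. We apply Bony's theorem to the product of $C_0$ with an interval of the $x$-axis, and to the field $A_0(\cdot,v(x),m(x))+\partial_x$. It follows that a subsolution which starts in $C_0$ remains in $C_0$.

\medskip
{\em Step 5: a periodic subsolution.} Take $\theta=\pi/3$, $w_2=0$ and $s(x)=s_1(\omega x)$, where $s_1$ is a non-constant smooth periodic function with values in $J$. Integrating by parts, we see that $\ddot s/h(s)$ has the same mean value as $\dot s^2h_s/h^2$. This mean value is $\omega^2c_0$, where $c_0$ does not depend on $\omega$, and $c_0h>0$ on $J$ by (\ref{J}). We define a periodic function $w_1$ by
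$$
\dot w_1=4\big(\ddot s/h(s)-\omega^2c_0\big).
$$
The difference of the two sides of (\ref{sub}) is then $2\omega^2c_0h+O(\omega^3)$, which is positive for small $\omega>0$.

Fix such an $\omega$, and let $\xi_0$ be the initial point of this periodic subsolution. Over one period, (\ref{sub}) is preserved by $C^2$-small changes of $(s,\theta,w_1,w_2)$. Hence $\xi_0$ has an open neighbourhood $O_0$ in which every point can be joined to every other by a subsolution. Put
$$
O=\{(\xi,F,v)\in\Omega^+:\ \xi\in O_0,\ u\neq0\}.
$$
If $q\in O$, then $C_0$ meets $O_0$. By Step 4 it contains $O_0$, and so $C\supset O$.
\end{proof}

We now pass from approximate to exact closing, by an argument due to Krener \cite{Kr}. We denote by $\exp(TZ)$ the flow of a vector field $Z$.

\begin{Pro}\label{loop}
Let $q_0\in O$. There are admissible fields $Z_1,\dots,Z_l$, with $Z_l=Z_1$, such that the map
\begin{equation}\label{word}
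(T_1,\dots,T_l)\longmapsto\exp(T_lZ_l)\circ\dots\circ\exp(T_1Z_1)(q_0)
\end{equation}
takes the value $q_0$ and has rank $9$ at some $l$-tuple $T^0$ of positive times.
\end{Pro}

\begin{proof}
We first show that the Lie algebra $\mathcal L$ generated by the admissible fields spans $\R^9$ at every point of $O$. It contains all sections of $\mathcal D$. By (\ref{br}), for any function $\sigma$ the bracket $[\partial_{v_3},\sigma X_1]$ equals $2\sigma\cos\theta\,\partial_{v_2}$ plus a section of $\mathcal D$. As $v_1\neq0$ on $O$, near each point of $O$ the three fields $\partial_{v_i}$ agree with elements of $\mathcal L$. Their iterated brackets with an admissible field give all $v$-derivatives of $A$, modulo the $\partial_{v_i}$. So the span of $\mathcal L$ at the point contains all coefficients of the polynomial $v\mapsto A(\xi,F,v)$.

The cubic coefficients give $\partial_F$, by Step 2 above. Modulo $\partial_F$, the coefficient of $v_1^2$ is $p_s\partial_u$, by (\ref{e2}) and (\ref{m}). Modulo $\partial_F$ and $\partial_u$, the linear coefficients give $\partial_\theta$, $\partial_{w_1}$ and $\partial_{w_2}$, by (\ref{e1}). Finally, the constant term gives $u\,\partial_s$, and $u\neq0$. This proves the claim.

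Among all maps of the form (\ref{word}), and all positive times with image in $O$, choose those for which the rank is largest. The rank is constant near these times, so a small neighbourhood of them is mapped onto a submanifold of $O$. Every admissible field is tangent to this submanifold, for otherwise we could raise the rank by following that field for a short additional time. By the claim, the rank is $9$. Let $Z_1$ be the first field used, and $q_1\in O$ the end point.

Choose $T>0$ so small that $q_2=\exp(-TZ_1)(q_0)\in O$. The same argument, applied to the opposites of the admissible fields, gives a non-empty open subset of $O$ from each point of which $q_2$ is reachable. By Proposition \ref{dense}, some point of this subset is reachable from $q_1$. Thus we can continue the trajectory from $q_1$ to $q_2$, and then along $Z_1$ to $q_0$. The added flows are local diffeomorphisms, so the rank is still $9$.
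\end{proof}

\medskip\noindent
{\bf d) Proof of Theorem \ref{exist}}

\medskip\noindent
It remains to solve (\ref{real}) with a periodic $R$ and to remove the corners of the trajectory. For this we use the stability of trajectories of full rank under small perturbations (compare \cite{Su}).

Let $\Omega_1$ be a relatively compact open neighbourhood in $\Omega$ of the closed trajectory of Proposition \ref{loop}. For an admissible field $Z$, formula (\ref{e3}) defines a smooth function $\nu_Z$ on $\Omega$, which depends affinely on $Z$. Let $\varepsilon\geq0$ be small. Then, for every convex combination $Z$ of $Z_1,\dots,Z_l$, the functions
$$
\chi^+=\arcsin\frac{\varepsilon e^{w_1}\nu_Z}{\sqrt{2m}\,\sinh R},\qquad \chi^-=\pi-\chi^+
$$
are smooth on $\Omega_1\times\{R>\frac12\}$. They define two vector fields
$$
Z^\pm=Z+\frac{\sqrt{2m}\,\cos\chi^\pm}{\cos\theta}\,\partial_R ,
$$
which depend smoothly on $\varepsilon$. The integral curves of $Z^\pm$ satisfy (\ref{slow}), (\ref{e5}) and (\ref{real}), with $\chi=\chi^\pm$.

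Starting from $\hat q=(q_0,1)$, we follow the fields
\begin{equation}\label{list}
Z_1^+,\dots,Z_l^+,\ Z_1^-,\dots,Z_l^-
\end{equation}
for $2l$ times close to $(T^0,T^0)$. Let $\Psi_\varepsilon$ be the end point in $\R^{10}$, as a function of these times.

For $\varepsilon=0$ we have $\cos\chi^\pm=\pm1$. At the times $(T^0,T^0)$ the closed trajectory is run twice, and $R$ increases during the first run and decreases by the same amount during the second. So $R\geq1$ throughout, and $\Psi_0(T^0,T^0)=\hat q$. Moreover, $\Psi_0$ has rank $10$ there. Indeed, its $\Omega$-component has rank $9$. If we lengthen the arc of $Z_l^+$ and shorten that of $Z_1^-$ by the same amount, the $\Omega$-component does not change, because $Z_l=Z_1$, while $R$ changes at the non-zero rate $2\sqrt{2m}/\cos\theta$.

Hence, on a small closed ball $\mathcal B$ centred at $\hat q$, there is a smooth map $\iota$ with $\iota(\hat q)=(T^0,T^0)$ and $\Psi_0\circ\iota={\rm id}$. We take $\mathcal B$ so small that, for times in $\iota(\mathcal B)$, the trajectories stay in $\Omega_1\times\{R>\frac12\}$ and both runs end at points with $v_1>0$. Then we fix $\varepsilon>0$ so small that these properties persist, and that $|\Psi_\varepsilon-\Psi_0|$ is less than half the radius of $\mathcal B$ on $\iota(\mathcal B)$.

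Next, we join each field in (\ref{list}) to the following one, and the last to the first, by a smooth path of pairs consisting of a vector field and a function $\chi$, all of which satisfy (\ref{slow}), (\ref{e5}) and (\ref{real}).
\begin{itemize}
\item Between $Z_i^\pm$ and $Z_{i+1}^\pm$, we use $\big((1-\sigma)Z_i+\sigma Z_{i+1}\big)^\pm$, $0\leq\sigma\leq1$.
\item Between $Z_l^\pm=Z_1^\pm$ and $Z_1^\mp$, a path is only needed where $v_1>0$. We interpolate linearly between the functions $\chi^\pm$ and $\chi^\mp$ of $Z_1$. We then define $\dot R$ and $\nu$ by (\ref{real}), $\dot v_1$ by (\ref{e3}), and $\dot v_2$ by (\ref{e5}), which is possible as $\varepsilon>0$ and $v_1\neq0$. The other components are those of $Z_1$.
\end{itemize}
We parametrize these paths so that they are constant near their ends. After each of the $2l$ arcs we insert a time interval of length $\mu$, during which the vector field runs through the corresponding path. Let $\Psi_{\varepsilon,\mu}$ be the resulting end point, which depends continuously on the $2l$ times. Since $\varepsilon$ is fixed, the inserted fields are bounded on compact sets independently of $\mu$. So $\Psi_{\varepsilon,\mu}\to\Psi_\varepsilon$ uniformly on $\iota(\mathcal B)$ as $\mu\to0$.

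For small $\mu$, the continuous map
$$
q\longmapsto\hat q+q-\Psi_{\varepsilon,\mu}(\iota(q))=\hat q+(\Psi_0-\Psi_{\varepsilon,\mu})(\iota(q))
$$
therefore sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point $q$, and then $\Psi_{\varepsilon,\mu}(\iota(q))=\hat q$. The trajectory with times $\iota(q)$ is closed. It is an integral curve of a smooth time-dependent vector field, which equals $Z_1^+$ near the initial and the final time. So it extends, together with $\chi$, to a smooth periodic solution as required in Proposition \ref{reduce}. This proves Theorem \ref{exist}. \qed

\section{The classification of rigid Riemannian $g$-natural metrics}

We can now answer Question 1.

\begin{Th}\label{main}
Let $G$ be a Riemannian $g$-natural metric and $n\geq4$. The following are equivalent:

\medskip
(a) on every compact $n$-dimensional $(M,g)$, a vector field is a harmonic map into $(TM,G)$ if and only if it is parallel;

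\medskip
(b) on every compact $n$-dimensional $(M,g)$, a vector field is $\X$-harmonic if and only if it is parallel;

\medskip
(c) $n(\alpha_1+\alpha_3)+t(\beta_1+\beta_3)$ is constant, $\alpha_1+t\alpha_1'>0$ and $\beta_2=2\alpha_2'$ on $[0,\infty)$.

\medskip\noindent
For $n=3$, (b) and (c) are equivalent and imply (a), while (a) implies the first two conditions in (c).
\end{Th}

\begin{proof}
By Theorem \ref{Xrigid}, (b) and (c) are equivalent and imply (a). Assume (a), with $n\geq3$. Remark \ref{par}, applied to a flat torus, gives $f'=0$. Theorem \ref{sharp} then gives $p'>0$. If $\kappa$ is not identically zero, there is an interval $J$ satisfying (\ref{J}), as we saw at the beginning of Section 5. For $n\geq4$, Theorem \ref{exist} then provides a non-parallel harmonic map on $T^n$, contrary to (a).
\end{proof}

Comparing the first condition in (c) for two values of $n$, we obtain the following

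\begin{Cor}
A Riemannian $g$-natural metric is rigid in all dimensions $n\geq2$ if and only if
$$
\alpha_1+\alpha_3={\rm constant},\qquad \beta_1+\beta_3=0,\qquad \alpha_1+t\alpha_1'>0,\qquad \beta_2=2\alpha_2' .
$$
\end{Cor}

In both families of \cite[Theorem 6]{ACP}, the functions $f$, $\alpha_1$ and $\alpha_2$ are constant and $\beta_2=0$. So they satisfy (c), and the sign and monotonicity conditions imposed there on $\beta_1$ and $\beta_3$ are not needed, as long as $G$ is Riemannian. We close with two examples.

\medskip\noindent
{\bf Example A:} {\em For $n\geq4$, rigidity can be destroyed by arbitrarily small perturbations of the Sasaki metric.}

\medskip\noindent
Take $\alpha_1=1$ and $\alpha_2=\alpha_3=\beta_1=\beta_3=0$. Let $\beta_2$ be any smooth function, not identically zero, with $t|\beta_2|<1$, for instance a small bump function. Then $G$ is Riemannian, $f=n$, $p=t$ and $\kappa=-\beta_2$. By Theorem \ref{exist}, some metric on $T^n$ admits a vector field of non-constant length which is a harmonic map.

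\medskip\noindent
{\bf Example B:} {\em There is a Riemannian $g$-natural metric which is rigid in dimension two and does not satisfy {\rm(\ref{cond})}.}

\medskip\noindent
Let $n=2$ and
$$
\alpha_1=1-t+\frac{t^2}{3},\qquad \alpha_1+\alpha_3=\frac1{1+t},\qquad \beta_3=\frac2{1+t},\qquad \alpha_2=\beta_1=\beta_2=0 .
$$
This metric is Riemannian, with $f=2$, $\kappa=0$ and $p'=(1-t)^2$. So (\ref{cond}) fails at $t=1$. Parallel vector fields are harmonic maps by Remark \ref{par}. By Theorem \ref{liou}, any other vector field on a compact surface which is a harmonic map must be a unit vector field $U$.

Locally, complete $U$ to an orthonormal frame $\{U,U^\perp\}$ with dual coframe $\{\eta,\eta^\perp\}$, and put $\omega=g(\nabla U,U^\perp)=\omega_1\eta+\omega_2\eta^\perp$. Then $d\omega=-K\eta\wedge\eta^\perp$, where $K$ is the Gaussian curvature, and (\ref{ang}) gives $\dv\omega=0$. By (\ref{pull}), $U^*G=\frac12g+\eta\otimes\eta+\frac13\,\omega\otimes\omega$. Moreover,
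$$
\dv(\eta\otimes\eta)=\omega_2\eta+\omega_1\eta^\perp,\qquad \dv(\omega\otimes\omega)=\tfrac12\,d\|\omega\|^2+K(\omega_2\eta-\omega_1\eta^\perp).
$$
So $\dv S=0$ becomes
$$
(3+K)\,\omega_2=0,\qquad (3-K)\,\omega_1=0 .
$$
Thus $K=\pm3$ wherever $\nabla U\neq0$, while $K=0$ in the interior of the zero set of $\nabla U$. By continuity, $K$ is constant. The surface has a unit vector field, so its Euler characteristic vanishes, and the Gauss-Bonnet theorem gives $K=0$. Hence $U$ is parallel. \qed

\begin{Rk}
Example B shows that (a) does not imply (c) for $n=2$. For $n=3$, Theorem \ref{main} classifies the rigid metrics among those with $\beta_2=2\alpha_2'$. We do not know whether a metric with $\beta_2\not\equiv2\alpha_2'$ can be rigid in dimension three. The construction of Section \ref{tori} needs a surface containing $V$ and a two-dimensional torus orthogonal to it, so it does not apply in that case.
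\end{Rk}

\end{document}
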